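\documentclass[]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{titlesec}

\titleformat{\subsection}{\normalfont\scshape\filcenter}{\thesubsection}{1em}{}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{THM}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}

\title{A Short Proof of the Finiteness Principle for Smooth Strongly Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a function $f$ on $E \subset \R^n$ can be interpolated, on any $k^\#$ points, by an $\eta$-strongly convex function whose gradient is $M$-Lipschitz. Must $f$ have a smooth strongly convex extension? M. Drake proved that it does, with a $CM^2/\eta$-Lipschitz gradient, where $k^\#$ and $C$ depend only on $n$. Her argument rests on the smooth selection theorem of Fefferman, Israel, and Luli. We give a short, self-contained proof, in which the required selection is built by slicing convex sets with a hyperplane and inducting on their dimension. Separately, we show that for $n \geq 2$ the bound $CM^2/\eta$ cannot be replaced by $CM$, which disproves a conjecture of Drake.
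\end{abstract}

\section{Introduction}

We write $C^{1,1}_c(\R^n)$ for the class of differentiable convex functions $F:\R^n \to \R$ with $\Lip(\nabla F)<\infty$, and we call $F$ \emph{$\eta$-strongly convex} when $F-\frac{\eta}{2}|\cdot|^2$ is convex. Can one decide whether $f:E \to \R$ has a strongly convex extension in this class by inspecting boundedly many points of $E$ at a time? Marjorie Drake \cite{drake} showed that one can. The purpose of this paper is to give an elementary proof of her theorem, in the following form.

\begin{THM} \label{main}
Let $k^\#:=2\cdot 3 \cdot 5 \cdot 7 \cdots (2n+1)$. There is a constant $C$, depending only on $n$, with the following property. Let $E \subset \R^n$, $f:E \to \R$, and $M>\eta>0$. Assume that
\begin{equation} \label{FH}
\begin{gathered}
\text{for each $S \subset E$ with $\#S \leq k^\#$, some $\eta$-strongly convex}\\
\text{$F^S \in C^{1,1}_c(\R^n)$ has $F^S|_S=f|_S$ and $\Lip(\nabla F^S) \leq M$.}
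\end{gathered}
\end{equation}
Then, whenever $p,q \in (1,\infty)$ and $\frac1p+\frac1q=1$, there is an $\frac{\eta}{p}$-strongly convex $F \in C^{1,1}_c(\R^n)$ with $F|_E=f$ and $\Lip(\nabla F) \leq CqM^2/\eta$.
\end{THM}

Theorem 1 of \cite{drake} is stated for compact $E$, with $\eta/p^2$ and $q^2$ in place of $\eta/p$ and $q$, so it is contained in Theorem \ref{main}. For finite $E$, Drake already obtained $\eta/p$ and $q$.

Drake conjectured that the conclusion holds with $\Lip(\nabla F) \leq CM$, where $C$ is independent of $\eta$ and $M$, and she proved this for $n=1$. Our second result, which plays no role in the proof of the first, shows that the conjecture fails in all higher dimensions, for every choice of $k^\#$.

\begin{THM} \label{counter}
Let $n \geq 2$, $k \in \N$, and $0<\eta<1$. There are a compact set $E \subset \R^n$ and a function $f:E \to \R$ such that \eqref{FH} holds with $k^\#=k$ and $M=5$, while every extension $F \in C^{1,1}_c(\R^n)$ of $f$ has
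\[
\Lip(\nabla F) \geq \frac{1}{16(k+1)^2\sqrt{\eta}}.
\]
\end{THM}

Thus the best bound lies between constant multiples of $M(M/\eta)^{1/2}$ and $M(M/\eta)$. We do not determine the exponent.

Results like Theorem \ref{main} are called \emph{Finiteness Principles}. Without the convexity constraint, they are due to Pavel Shvartsman \cite{shv87} for $C^{1,1}(\R^n)$ and to Charles Fefferman \cite{f05} for $C^{m-1,1}(\R^n)$. Shvartsman's method reduces extension to \emph{Lipschitz selection}, the problem of choosing a point from each of a family of convex sets in a Lipschitz way. He solved this problem for affine subspaces by induction on their dimension (see \cite{shv01}), and later gave direct proofs for planar sets and for segments \cite{shv22}. For general convex sets, a Finiteness Principle was proved by C. Fefferman, Arie Israel, and Garving K. Luli \cite{fil} over $\R^n$, and by Fefferman and Shvartsman \cite{fs} over any metric space. Both proofs are long. They use repeated refinements of the convex sets, bases inside the refined sets, and an induction on labels attached to those bases.

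Drake's proof quotes the theorem of \cite{fil} to select the gradients of $F$ on $E$, and this is where its difficulty lies. It then applies the jet extension theorem of Daniel Azagra, Erwan Le Gruyer, and Carlos Mudarra \cite{alm}. We keep her plan of selecting gradients, subtracting a quadratic, and extending, but we prove both ingredients from scratch. Apart from routine compactness, we need only two textbook results.

\begin{THM}[Helly; see {\cite[Theorem 21.6]{rock}}] \label{helly}
A finite family of convex sets in $\R^D$ has a common point provided that every subfamily of at most $D+1$ sets has one.
\end{THM}

\begin{THM}[Moreau \cite{moreau}; see {\cite[Chapter 12]{bc}}] \label{moreau}
If $h:\R^n \to \R$ is convex and $L>0$, then $F(z):=\min_{w \in \R^n}\{h(w)+\frac{L}{2}|z-w|^2\}$ belongs to $C^{1,1}_c(\R^n)$, and $\Lip(\nabla F) \leq L$.
\end{THM}

Here is the idea of the selection argument. Let $\Gamma(x) \subset \R^d$ be the set of values at $x$ that no small family of constraints rules out. Suppose $\Gamma(x)$ contains two points at distance $\delta$. Then each small family has two solutions which, near $x$, stay on opposite sides of the hyperplane $H$ bisecting these points. The segment joining the two solutions crosses $H$, and the crossing point is a third Lipschitz solution. So within distance $\delta/4$ of $x$ we may look for solutions with values in $H$, and this is \emph{the same problem with $d-1$ in place of $d$}. We solve it by induction and average the local solutions.

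This slicing step is the new ingredient, and it replaces the refinements, bases, and labels. The sets $\Gamma(x)$, their treatment by Helly's Theorem, and the scheme of gluing local solutions at a scale read off from $\Gamma(x)$ come from \cite{f05,fil,fs}. In place of a Whitney decomposition we average a nearest-point map over balls of varying radius, a device used for Lipschitz extension by Alexander and Yuri Brudnyi \cite{bb}.

Section \ref{sec:tools} contains the selection and extension arguments. We deduce Theorem \ref{main} in Section \ref{sec:main} and prove Theorem \ref{counter} in Section \ref{sec:counter}.

\subsection{Notation}

Norms are Euclidean, and $B(x,r)$ is the closed ball. A map $g$ is \emph{$M$-Lipschitz} if its Lipschitz constant $\Lip(g)$ is at most $M$. The letter $C$ denotes constants that depend only on $n$ (and on $d$, in Section \ref{sec:sel}) and may change from line to line.

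\section{Technical Tools} \label{sec:tools}

\subsection{Lipschitz Selection by Slicing} \label{sec:sel}

Let $E \subset \R^n$. A \emph{constraint at $x \in E$} is a pair $(x,K)$, where $K \subset \R^d$ is convex. A map $g:E \to \R^d$ \emph{satisfies} it if $g(x) \in K$. We allow many constraints at the same point. Put $k_0:=1$ and $k_d:=(2d+1)k_{d-1}$.

\begin{prop} \label{sel}
Let $E \subset \R^n$ be finite, let $\cC$ be a finite family of constraints, and let $M>0$. Suppose that every subfamily of at most $k_d$ constraints is satisfied by an $M$-Lipschitz map $E \to \R^d$. Then $\cC$ is satisfied by a $C_dM$-Lipschitz map $E \to \R^d$, where $C_d$ depends only on $n$ and $d$.
\end{prop}

\begin{proof}
We induct on $d$. The case $d=0$ is trivial, so let $d \geq 1$. We may assume that $M=1$ and $\cC \neq \emptyset$. The hypothesis involves only finitely many maps, so after intersecting every $K$ with one large ball, we may also assume that every $K$ is bounded.

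\medskip
\noindent\underline{Step 1: A length scale.}
Call $\cA \subset \cC$ \emph{small} if $\#\cA \leq k_{d-1}$, and let $\cG(\cA)$ be the convex set of $1$-Lipschitz maps $E \to \R^d$ satisfying $\cA$. For $x \in E$, define
\[
\Gamma(x):=\bigcap_{\cA \text{ small}} \{u(x): u \in \cG(\cA)\}.
\]
This set is convex. Since single constraints form small families, it is bounded, and it lies in $K$ for every constraint $(x,K) \in \cC$.

Given $x,y \in E$, consider the convex sets $\{(u(x),u(y)): u \in \cG(\cA)\} \subset \R^{2d}$, with $\cA$ small. Any $2d+1$ of them meet, because a union of $2d+1$ small families has at most $k_d$ members. By Theorem \ref{helly} they all meet, so
\begin{equation} \label{close}
\text{there are $a \in \Gamma(x)$ and $b \in \Gamma(y)$ with $|a-b| \leq |x-y|$.}
\end{equation}
Define
\[
r(x):=\min_{y \in E}\big(\diam \Gamma(y)+|x-y|\big).
\]
Then $r$ is $1$-Lipschitz and $r(x) \leq \diam\Gamma(x)$. Let the minimum be attained at $y=x^*$. By \eqref{close}, we can choose $a_x \in \Gamma(x)$ within $|x-x^*|$ of some point of $\Gamma(x^*)$, and hence within $r(x)$ of every point of $\Gamma(x^*)$. Applying \eqref{close} to $x^*$ and $z^*$, we obtain, for $x,z \in E$,
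\begin{equation} \label{anchors}
|a_x-a_z| \leq r(x)+|x^*-z^*|+r(z) \leq 2r(x)+2r(z)+|x-z|.
\end{equation}

\medskip
\noindent\underline{Step 2: Slicing.}
Fix $x \in E$, and let $E_x:=E \cap B(x,r(x)/12)$. We claim that there is a map $g_x:E_x \to \R^d$, satisfying all constraints of $\cC$ at points of $E_x$, such that
\begin{equation} \label{local}
\Lip(g_x) \leq C \quad \text{and} \quad |g_x(x)-a_x| \leq r(x).
\end{equation}
If $r(x)=0$, take $g_x(x):=a_x$. Otherwise, put $\delta:=r(x)/3$. Since $\Gamma(x)$ is convex and has diameter at least $3\delta$, it contains a point $b=a_x+\delta e$ with $|e|=1$. Let $m$ be the midpoint of $a_x$ and $b$, and let $H$ be the hyperplane through $m$ orthogonal to $e$.

Let $\cA$ be small. By the definition of $\Gamma(x)$, there are $u,v \in \cG(\cA)$ with $u(x)=a_x$ and $v(x)=b$. For $z \in E_x$ we have $u(z) \in B(a_x,\delta/4)$ and $v(z) \in B(b,\delta/4)$. These two points therefore lie on opposite sides of $H$, and
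\begin{equation} \label{transverse}
\langle v(z)-u(z),e\rangle \geq \delta/2, \qquad |v(z)-u(z)| \leq 3\delta/2.
\end{equation}
Let $h(z)=(1-t_z)u(z)+t_zv(z)$ be the point where the segment joining them meets $H$. Then $h(x)=m$, and by convexity $h$ satisfies the constraints of $\cA$ at points of $E_x$. For $z,z' \in E_x$,
\[
h(z)-h(z')=w+(t_z-t_{z'})\big(v(z)-u(z)\big),
\]
where $w:=(1-t_{z'})(u(z)-u(z'))+t_{z'}(v(z)-v(z'))$ has $|w| \leq |z-z'|$. The left-hand side is orthogonal to $e$, so \eqref{transverse} gives first $|t_z-t_{z'}| \leq 2|w|/\delta$ and then $|h(z)-h(z')| \leq 4|w|$. Thus $h$ is $4$-Lipschitz.

Now consider, for maps $E_x \to H$, the constraint $(x,\{m\})$ together with the constraints $(z,K \cap H)$, where $(z,K) \in \cC$ and $z \in E_x$. We have just shown that any $k_{d-1}$ of these are satisfied by a $4$-Lipschitz map. As $H$ is isometric to $\R^{d-1}$, the induction hypothesis yields a $4C_{d-1}$-Lipschitz map $g_x$ satisfying all of them. This proves the claim.

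\medskip
\noindent\underline{Step 3: Averaging.}
Partition $\R^n$ into Borel sets $(V_x)_{x \in E}$ so that $x$ is a nearest point of $E$ to each point of $V_x$. For $x,z \in E$, let
\[
B_z:=B(z,r(z)/30), \qquad \theta_x(z):=\frac{\vol(V_x \cap B_z)}{\vol(B_z)}.
\]
If $r(z)=0$, set instead $\theta_z(z):=1$ and $\theta_x(z):=0$ for $x \neq z$. If $\theta_x(z)>0$, then $|x-z| \leq r(z)/15$, so $\frac{14}{15}r(z) \leq r(x) \leq \frac{16}{15}r(z)$ and $z \in E_x$. By \eqref{anchors} and \eqref{local},
\begin{equation} \label{near}
|g_x(z)-a_z| \leq Cr(z) \qquad \text{whenever } \theta_x(z)>0.
\end{equation}
Omitting terms with zero coefficient here and below, we define
\[
g(z):=\sum_{x \in E}\theta_x(z)g_x(z) \qquad (z \in E).
\]
This is a convex combination, so $g$ satisfies $\cC$.

It remains to bound $\Lip(g)$. Let $z,z' \in E$ with $r(z') \leq r(z)$, and put
\[
s:=|z-z'|, \qquad \sigma_x:=\min\{\theta_x(z),\theta_x(z')\}, \qquad \tau:=1-\sum_x \sigma_x \in [0,1].
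\]
We first check that
\begin{equation} \label{overlap}
\tau\, r(z) \leq 60ns.
\end{equation}
This is clear if $r(z) \leq 60s$. Otherwise, $B_z \cap B_{z'}$ contains $B(z,r(z)/30-2s)$, because $r$ is $1$-Lipschitz. Since $\vol(B_{z'}) \leq \vol(B_z)$, it follows that
\[
1-\tau \geq \frac{\vol(B_z \cap B_{z'})}{\vol(B_z)} \geq \Big(1-\frac{60s}{r(z)}\Big)^n \geq 1-\frac{60ns}{r(z)},
\]
which is \eqref{overlap}. Next, write
\[
g(z)=\sum_x \sigma_x g_x(z)+\tau a_z+\sum_x\big(\theta_x(z)-\sigma_x\big)\big(g_x(z)-a_z\big).
\]
The last sum has non-negative coefficients adding up to $\tau$, so by \eqref{near} its norm is at most $C\tau r(z)$. Subtract the same formula for $g(z')$, and use \eqref{local}, \eqref{anchors}, and \eqref{overlap}:
\[
|g(z)-g(z')| \leq \sum_x \sigma_x|g_x(z)-g_x(z')|+\tau|a_z-a_{z'}|+C\tau r(z) \leq Cs. \qedhere
\]
\end{proof}

\subsection{Convex Extension from Values and Gradients}

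The next lemma is known, in stronger forms, from \cite{thg,am,alm}. Our proof is a direct form of the conjugation argument of Taylor, Hendrickx, and Glineur \cite{thg}.

\begin{lem} \label{ext}
Let $E \subset \R^n$ be finite and non-empty, and let $L>0$. Suppose that $f:E \to \R$ and $g:E \to \R^n$ obey
\begin{equation} \label{jets}
f(y)-f(x)-\langle g(x),y-x\rangle \geq \frac{1}{2L}|g(x)-g(y)|^2 \qquad (x,y \in E).
\end{equation}
Then $f$ has an extension $F \in C^{1,1}_c(\R^n)$ with $\Lip(\nabla F) \leq L$.
\end{lem}

\begin{proof}
Let $\ell_x(w):=f(x)+\langle g(x),w-x\rangle+\frac{1}{2L}|g(x)|^2$, and let $F$ be given by Theorem \ref{moreau} with $h:=\max_{x \in E}\ell_x$. Fix $y \in E$, and put $w_y:=y-g(y)/L$. For every $w \in \R^n$,
\[
\ell_y(w)+\tfrac{L}{2}|y-w|^2=f(y)+\tfrac{L}{2}|w-w_y|^2,
\]
so $F(y) \geq f(y)$. For every $x \in E$,
\[
\ell_x(w_y)+\tfrac{L}{2}|y-w_y|^2=f(x)+\langle g(x),y-x\rangle+\tfrac{1}{2L}|g(x)-g(y)|^2 \leq f(y),
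\]
so $F(y) \leq f(y)$.
\end{proof}

\section{The Finiteness Principle in Dimension $n \geq 1$ (Theorem \ref{main})} \label{sec:main}

We treat finite sets first and then pass to general sets by compactness. Note that $k^\#=2k_n$.

\begin{proof}[Proof of Theorem \ref{main} for finite $E$]
We may assume $E \neq \emptyset$. For each ordered pair $x,y \in E$, impose on $g:E \to \R^n$ the condition
\begin{equation} \label{halfspace}
f(y)-f(x)-\langle g(x),y-x\rangle \geq \frac{\eta}{2}|y-x|^2.
\end{equation}
This is a constraint at $x$. Any $k_n$ of these constraints involve a set $S$ of at most $k^\#$ points, and by strong convexity they are satisfied by the $M$-Lipschitz map $\nabla F^S|_E$. Proposition \ref{sel} therefore gives a $C_nM$-Lipschitz map $g$ for which \eqref{halfspace} holds for all $x,y \in E$.

Let $\tilde f(x):=f(x)-\frac{\eta}{2p}|x|^2$ and $\tilde g(x):=g(x)-\frac{\eta}{p}x$. Then $\Lip(\tilde g) \leq (C_n+1)M$. With $L:=q(C_n+1)^2M^2/\eta$, inequality \eqref{halfspace} gives
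\[
\tilde f(y)-\tilde f(x)-\langle \tilde g(x),y-x\rangle \geq \frac{\eta}{2q}|y-x|^2 \geq \frac{1}{2L}|\tilde g(x)-\tilde g(y)|^2.
\]
By Lemma \ref{ext}, $\tilde f$ has an extension $\tilde F \in C^{1,1}_c(\R^n)$ with $\Lip(\nabla \tilde F) \leq L$. The function $F:=\tilde F+\frac{\eta}{2p}|\cdot|^2$ extends $f$ and is $\frac{\eta}{p}$-strongly convex, and $\Lip(\nabla F) \leq L+\eta \leq 2L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for general $E$]
Keep the same $L$. Let $\mathcal{N}$ be the set of $\frac{\eta}{p}$-strongly convex $G \in C^{1,1}_c(\R^n)$ with $\Lip(\nabla G) \leq 2L$, $G(0)=0$, and $\nabla G(0)=0$. Let $\mathcal{P}$ be the space of affine functions, and give $\R^E$ the topology of pointwise convergence. The set $\mathcal{N}|_E \subset \R^E$ is compact by the Arzel\`a--Ascoli Theorem, and the finite-dimensional subspace $\mathcal{P}|_E$ is closed. Hence $\mathcal{N}|_E+\mathcal{P}|_E$ is closed. By the finite case, $f$ agrees with a member of this set on each finite subset of $E$. So $f$ belongs to it, and the theorem follows.
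\end{proof}

\section{A Counterexample in Dimension $n \geq 2$ (Theorem \ref{counter})} \label{sec:counter}

We use the standard converse of Lemma \ref{ext} \cite[Theorem 2.1.5]{nest}: if $F \in C^{1,1}_c(\R^n)$ and $\Lip(\nabla F) \leq L$, then
\begin{equation} \label{coco}
|\nabla F(x)-\nabla F(y)|^2 \leq 2L\big(F(y)-F(x)-\langle \nabla F(x),y-x\rangle\big) \qquad (x,y \in \R^n).
\end{equation}
By \eqref{coco}, the gradient changes little along a segment on which the curvature is concentrated in short intervals. A sample of $k$ points cannot detect that concentration everywhere.

\begin{proof}[Proof of Theorem \ref{counter}]
Put $\eps:=\sqrt{\eta}$, $s:=\sqrt{\eps}/4$, and $N:=k+1$. For $j=0,\dots,k$, let $I_j$ be the interval of length $\eps$ centered at $j+\frac12$. Choose $\phi \in C^{1,1}_c(\R)$ such that $\phi''$ is almost everywhere the indicator function of $\bigcup_j I_j$. With $e_1,e_2$ the first two coordinate vectors, define
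\[
P:=se_2, \qquad Q:=Ne_1-se_2, \qquad E:=\{te_1: 0 \leq t \leq N\} \cup \{P,Q\}.
\]
Let $G_0(x):=\phi(x_1)$ and $G_1(x):=\phi(x_1)+\sqrt{\eps}\,x_2$. Define $f_0:=G_0$ on $E \setminus \{Q\}$ and $f_0:=G_1$ on $E \setminus \{P\}$; the two definitions agree on the segment. Finally, let $f:=f_0+\frac{\eta}{2}|\cdot|^2$.

\medskip
\noindent\underline{Small subsets.}
Let $S \subset E$ with $1 \leq \#S \leq k$. For some $j \in \{0,\dots,k\}$, the slab $j<x_1<j+1$ misses $S$. On $S$, set $g:=\nabla G_0$ to the left of the slab and $g:=\nabla G_1$ to its right. For $x,y \in S$, write
\[
\Delta:=f_0(y)-f_0(x)-\langle g(x),y-x\rangle, \qquad \beta:=\int_{x_1}^{y_1}(y_1-t)\phi''(t)\,dt.
\]
Taylor's formula and \eqref{coco} give $|\phi'(x_1)-\phi'(y_1)|^2 \leq 2\beta$. If $x$ and $y$ are on the same side of the slab, then $\Delta=\beta$ and $|g(x)-g(y)|^2 \leq 2\beta$. If they are on opposite sides, then $I_j$ contributes at least $\eps/2$ to $\beta$, so
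\[
\Delta=\beta \pm \sqrt{\eps}\,y_2 \geq \beta-\eps/4 \geq \beta/2, \qquad |g(x)-g(y)|^2 \leq 2\beta+\eps \leq 4\beta.
\]
In both cases $f_0$ and $g$ obey \eqref{jets} on $S$ with $L=4$. Adding $\frac{\eta}{2}|\cdot|^2$ to the extension from Lemma \ref{ext} gives the required $F^S$.

\medskip
\noindent\underline{The whole set.}
Let $F \in C^{1,1}_c(\R^n)$ extend $f$, and let $L:=\Lip(\nabla F)$. Convexity gives
\[
s\,\partial_2F(0) \leq f(P)-f(0)=\frac{\eta s^2}{2}, \qquad -s\,\partial_2F(Ne_1) \leq f(Q)-f(Ne_1)=\frac{\eta s^2}{2}-\sqrt{\eps}\,s.
\]
Hence $|\nabla F(Ne_1)-\nabla F(0)| \geq \sqrt{\eps}-\eta s \geq \frac34\sqrt{\eps}$.

On the other hand, suppose that $t \mapsto F(te_1)$ has constant second derivative $\kappa$ on $(t',t'')$. Then \eqref{coco} gives $|\nabla F(t''e_1)-\nabla F(t'e_1)| \leq \sqrt{L\kappa}\,(t''-t')$. We have $\kappa=1+\eta \leq 2$ on the intervals $I_j$, whose total length is $N\eps$, and $\kappa=\eps^2$ on the rest of $[0,N]$. Summing over these intervals,
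\[
\tfrac34\sqrt{\eps} \leq |\nabla F(Ne_1)-\nabla F(0)| \leq \sqrt{2L}\,N\eps+\sqrt{L}\,N\eps \leq 3N\eps\sqrt{L}.
\]
Therefore $L \geq 1/(16N^2\eps)$.
\end{proof}

\end{document}
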